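\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gcd}{Gcd}
\DeclareMathOperator{\Fcd}{\mathfrak{F}cd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ugd}{\underline{gd}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\uE}{\underline{\mathrm{E}}}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem*{ThmMain}{Theorem \ref{thm:main}}
\newtheorem*{ThmEmb}{Theorem \ref{thm:embed}}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Question}[Lemma]{Question}

\title[Gorenstein and $\mathfrak{F}$-cohomological dimensions]{Gorenstein and $\mathfrak{F}$-cohomological dimensions of groups of type $\F_n$}
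\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20J05, 20F65, 18G20}
\keywords{$\mathfrak{F}$-cohomological dimension, Gorenstein cohomological dimension, finiteness properties}

\begin{document}

\begin{abstract}
For every $n$ we construct a group of type $\F_n$ which has finite Gorenstein cohomological dimension and infinite $\mathfrak{F}$-cohomological dimension. So in St.~John-Green's theorem equating the two dimensions, the hypothesis that the latter is finite cannot be replaced by finite presentability, or by type $\F_n$ for any $n$. The proof combines a direct limit of subgroups of extended right-angled Coxeter groups with an embedding theorem which raises finiteness properties while keeping the Gorenstein dimension finite.
\end{abstract}

\maketitle

\section{Introduction}

All groups are discrete, and coefficients are integral unless a ring is displayed.

The \emph{$\mathfrak{F}$-cohomological dimension} $\Fcd G$ was introduced by Nucinkis \cite{Nuc1,Nuc2}. It is the least length of a resolution of $\ZZ$ which splits over every finite subgroup of $G$ and whose terms are summands of sums of modules induced from finite subgroups. The \emph{Gorenstein cohomological dimension} $\Gcd G$ is the least length of a resolution of $\ZZ$ by Gorenstein projective $\ZZ G$-modules. Write $n_G$ for the least dimension of a contractible proper $G$-CW-complex, and $\ugd G$ for the least dimension of a model for $\uE G$. Then (see \cite{Gan,SJG})
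\[ \Gcd G \le \Fcd G \le n_G \le \ugd G. \]

The main theorem of St.~John-Green \cite[Theorem 3.11]{SJG} states that $\Gcd G=\Fcd G$ provided that $\Fcd G<\infty$, and it is left open there whether the proviso is needed. It would be redundant under the conjecture of Bahlekeh, Dembegioti and Talelli that $\Gcd G<\infty$ forces $\ugd G<\infty$ \cite[Conjecture 3.5]{BDT}. That implication holds when $\Gcd G\le 1$ \cite[Theorem 3.6]{BDT}. It also holds for groups in Kropholler's class $\mathbf{H}\mathfrak{F}$ which have a bound on the orders of their finite subgroups \cite[Example 3.12]{SJG} or are of type $\FP_\infty$ \cite{KM}.

The last case suggests that a finiteness property might take the place of the proviso. Recall that a group is of type $\F_n$ if it has an Eilenberg--Mac Lane space with finite $n$-skeleton. We show that none of these properties will do.

\begin{ThmMain}
For every $n\ge2$ there is a group $G$ of type $\F_n$ with
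\[ \Gcd G\le 4\cdot 5^{n-2},\qquad \cd_{\ZZ[1/2]}G\le 4\cdot5^{n-2},\qquad \Fcd G=\infty. \]
\end{ThmMain}

In particular there is a finitely presented group with $\Gcd G\le4$ and $\Fcd G=\infty$. None of these groups acts properly on a finite-dimensional contractible complex, so the conjecture of \cite{BDT} fails among groups of type $\F_n$ for every $n$.

Section \ref{sec:limit} supplies the raw material: an effective sequence of finitely generated groups with $\Gcd\le2$ and unbounded $\Fcd$. The finiteness properties come from the following result of Section \ref{sec:fin}.

\begin{ThmEmb}
Let $\Lambda$ be a recursively presented group and let $d,n\ge2$. Then $\Lambda$ embeds in a group $G$ of type $\F_n$ such that $\Gcd\Lambda\le d$ implies $\Gcd G\le (d+2)5^{n-2}$. The same implication holds with $\cd_{\ZZ[1/2]}$ in place of $\Gcd$.
\end{ThmEmb}

Several of the devices used have earlier sources. Groups generated by a set whose proper subsets generate finite $p$-groups go back to Golod \cite{Gol}. They were used to obstruct low-dimensional actions in \cite{ABJLMS}, and Proposition \ref{prop:lower} adapts the Helly-type argument of that paper to $\mathfrak F$-cohomology. Making subgroups finite one after another in an infinite residually-$p$ group is a method of Ershov and Jaikin-Zapirain \cite{EJ}. Our maps between Coxeter groups record wall crossings as in Haglund--Wise \cite{HW}, with a thickening in the manner of Osajda \cite{Osa}. Lemma \ref{lem:fp} is Higman's rope trick \cite{Hig} applied with a theorem of Sapir \cite{Sap}.

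Leary embedded every countable group in a group of type $\FP_2$ \cite{Lea}. Embeddings of finitely presented groups in groups of type $\F_\infty$ have recently been announced by OpenAI \cite{OAI}; see also \cite{Fac}. As we recall it, the argument of \cite{OAI} also rests on a cancellation between diagonal embeddings in a two-dimensional diagram of groups, and we claim no priority for that idea. What we need in addition is control of the dimension. The cancellation we use in Proposition \ref{prop:step} counts a grid by rows and by columns. It is related to the mitoses of Baumslag--Dyer--Heller \cite{BDH}, to Greechie's stateless lattices \cite{Gre}, and to the small cancellation treatment of magic rectangles by Slofstra and Zhang \cite{SZ}.

Our groups are not of type $\FP_\infty$ and have unbounded torsion. Section \ref{sec:main} lists what this leaves undecided.

\section{Preliminaries}

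\subsection{Gorenstein cohomological dimension}

We use the following criterion.

\begin{Theorem}[{\cite[Theorem 2.7]{BDT}}]\label{thm:char}
Suppose that there is a $\ZZ$-split monomorphism of $\ZZ G$-modules $\ZZ\to A$, where $A$ is $\ZZ$-free and $\pd_{\ZZ G}A\le d$. Then $\Gcd G\le d$.
\end{Theorem}

From now on $\delta$ stands for either of the invariants $\Gcd$ and $\cd_{\ZZ[1/2]}$. In both cases $\delta(G)\le\cd G$.

\begin{Lemma}\label{lem:delta}
\begin{enumerate}
\item $\delta(G\times H)\le\delta(G)+\delta(H)$.
\item If $X$ is a contractible $G$-CW-complex, then $\delta(G)\le\sup_\sigma(\dim\sigma+\delta(G_\sigma))$, where $\sigma$ runs over the cells of $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both parts are classical for $\cd_{\ZZ[1/2]}$. For $\Gcd$, part (1) is a case of \cite[Remark 2.9(2)]{BDT}. For (2) we may assume that the supremum is finite. Induction from a subgroup and direct sums preserve Gorenstein projectivity, so the Gorenstein projective dimension of $C_i(X)$ is at most the supremum of $\Gcd G_\sigma$ over the $i$-cells. Now apply the usual dimension inequalities \cite{Holm} to the finite exact complex $C_*(X)\to\ZZ$.
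\end{proof}

\subsection{A lower bound for the $\mathfrak{F}$-cohomological dimension}

Restricting resolutions shows that $\Fcd H\le\Fcd G$ for $H\le G$. If $X$ is a model for $\uE G$, then $C_*(X)$ is a resolution of the kind that defines $\Fcd G$, and any two such resolutions are chain homotopy equivalent \cite{Nuc1,Nuc2}. Hence $\Fcd G\ge m$ as soon as $H_m(\Phi C_*(X))\ne0$ for some additive functor $\Phi$ from $\ZZ G$-modules to abelian groups.

\begin{Prop}\label{prop:lower}
Let $\Gamma$ be generated by elements $s_0,\dots,s_m$ with $s_i^2=1$, where $m\ge2$. Suppose that every proper subset of the $s_i$ generates a finite subgroup, and that no finite subgroup contains a conjugate of every $s_i$. Then $\Fcd\Gamma\ge m$.
\end{Prop}

\begin{proof}
Define
\[ \Phi(M)=M\Big/\Big(2M+\sum_i M^{s_i}\Big). \]
Let $\Omega$ be a transitive $\Gamma$-set. The subgroup $(\ZZ\Omega)^{s_i}$ is spanned by the points fixed by $s_i$ and the sums $\omega+s_i\omega$. Since the $s_i$ generate $\Gamma$, all points of $\Omega$ have the same image in $\Phi(\ZZ\Omega)$. Thus $\Phi(\ZZ\Omega)=0$ if some $s_i$ fixes a point, and otherwise the augmentation identifies $\Phi(\ZZ\Omega)$ with $\FF_2$.

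Let $X$ be a model for $\uE\Gamma$, let $Y_i$ be the image of $X^{s_i}$ in $X/\Gamma$, and put $Y=\bigcup_iY_i$. The calculation above gives
\[ \Phi C_*(X)=C_*(X/\Gamma,Y;\FF_2). \]
The last hypothesis says that $\bigcap_iY_i=\emptyset$. Choose continuous functions $\lambda_i\colon Y\to[0,1]$ with zero sets $Y_i$. Dividing by their sum gives a map $\lambda\colon Y\to\partial\Delta^m$ which takes $Y_i$ into the $i$th facet.

Every proper subfamily of the $X^{s_i}$ has contractible intersection. By induction on faces there is therefore a map $\Delta^m\to X$ taking the $i$th facet into $X^{s_i}$ for each $i$. Let $f\colon(\Delta^m,\partial\Delta^m)\to(X/\Gamma,Y)$ be its projection. The self-map $\lambda f$ of $\partial\Delta^m$ preserves each facet, so it is homotopic to the identity along straight lines. Thus $f_*[\Delta^m]\in H_m(X/\Gamma,Y;\FF_2)$ has non-zero boundary, and is itself non-zero.
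\end{proof}

\section{A direct limit construction}\label{sec:limit}

\subsection{The inductive step}

Let $L$ be a finite simplicial graph with vertex set $S$. Its right-angled Coxeter group $W=W_L$ is generated by involutions $s\in S$, adjacent ones commuting. For $T\subseteq S$ put $W_T=\langle T\rangle$. Let $\lk(s)$ be the set of neighbours of $s$, and let $\st(s)=\lk(s)\cup\{s\}$. We call $w\in W$ \emph{odd} if every generator occurs an odd number of times in it. Recall that $[W,W]$ is torsion-free and that $W$ has solvable word problem.

A triple $(\Gamma,L,Q)$ is \emph{admissible} if
\begin{itemize}
\item $L$ has at least three vertices and its complement graph is connected;
\item $Q$ is a finite $2$-group acting on $L$;
\item $\Gamma$ is a finitely generated subgroup of $W\rtimes Q$ containing an odd element of $W$.
\end{itemize}
The first condition implies that each $\st(s)$ is a proper subset of $S$.

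\begin{Prop}\label{prop:induct}
There is an algorithm which, given an admissible triple $(\Gamma,L,Q)$, produces an admissible triple $(\Gamma',L',Q')$ and an epimorphism $\theta\colon\Gamma\to\Gamma'$ with the following properties.
\begin{enumerate}
\item[(a)] The group $\theta(\Gamma\cap wW_Tw^{-1})$ is finite for all $w\in W$ and $T\subsetneq S$.
\item[(b)] The composite $\Gamma\to\Gamma'\to Q'$ is onto, its kernel is contained in $[W,W]$, and $|Q'|>|Q|$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix an odd element $g\in\Gamma\cap W$.

\emph{Step 1: a representation of $W$.}
Choose a periodic sequence $a_0,a_1,\dots$ in $S$ which takes every value, and whose consecutive terms are distinct and non-adjacent in $L$. Let $\ell$ be its period. On the $\FF_2$-vector space with basis $e_0,e_1,\dots$ define operators $x_s$ by
\[ x_se_i=\begin{cases}e_{i+1}&\text{if }a_i=s,\\0&\text{otherwise.}\end{cases} \]
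Then $x_sx_t=0$ whenever $s$ and $t$ are equal or adjacent, so $\rho(s)=1+x_s$ defines a representation of $W$. If $T\subsetneq S$, any product of $\ell$ of the operators $x_s$ with $s\in T$ vanishes. Hence $\rho(W_T)$ is finite.

Let $J_r$ be the set of operators taking each $e_i$ into the span of the $e_j$ with $j\ge i+r$. Let $d\ge2$ be a power of $2$, to be chosen later, and let $N_0=\rho^{-1}(1+J_d)$. This is a normal subgroup of $W$. Its index is finite, since the ring generated by the $x_s$ is finite modulo $J_d$. The quotient has exponent dividing $d$, since $(1+y)^d=1+y^d$. The coefficient of $e_{i+1}$ in $\rho(w)e_i$ is the parity of the number of occurrences of $a_i$ in $w$. It follows that $N_0\le[W,W]$, and that $\rho(g)\equiv1+\sigma$ modulo $J_2$, where $\sigma e_i=e_{i+1}$. So for every power $r$ of $2$,
\begin{equation}\label{eq:power}
\rho(g^r)\equiv1+\sigma^r \pmod{J_{r+1}}.
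\end{equation}

Put
\[ N=\bigcap_{q\in Q}q(N_0),\qquad \overline W=W/N,\qquad P=\overline W\rtimes Q. \]
Then $P$ is a finite $2$-group, and by \eqref{eq:power} the image of $g$ in it has order exactly $d$. Let $M\subseteq\overline W$ be the union of the images $\overline W_T$ of the groups $W_T$ with $T\subsetneq S$. The image of $W_T$ under the sum of the $Q$-translates of $\rho$ is finite and maps onto $\overline W_T$. Hence $|M|\le\mu$ for a constant $\mu$ which is \emph{independent of $d$}.

\emph{Step 2: a new Coxeter group.}
Let $\widehat S$ be the set of pairs
\[ [s,w]=(s,\,w\overline W_{\st(s)}),\qquad s\in S,\ w\in\overline W. \]
The group $P$ acts by $u[s,w]=[s,uw]$ and $q[s,w]=[qs,q(w)]$, with stabilisers of order at most $\mu|Q|$. Join two distinct elements of $\widehat S$ if they can be written as $[s,w]$ and $[t,w']$ with $w^{-1}w'\in M$. This defines a $P$-invariant graph $\widehat L$, in which every vertex has at most $|S|\mu^2$ neighbours.

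Define $\widehat\theta\colon W\rtimes Q\to W_{\widehat L}\rtimes P$ by
\[ \widehat\theta(s)=[s,1]\cdot\bar s,\qquad \widehat\theta(q)=q. \]
If $t\in\st(s)$, then $\bar t$ fixes $[s,1]$, and $[s,1]$ commutes with $[t,1]$. This gives the Coxeter relations, and compatibility with $Q$ is clear, so $\widehat\theta$ is a homomorphism. For $w=t_1\cdots t_r$ with $t_j\in S$ we have
\begin{equation}\label{eq:walls}
\widehat\theta(w)=[t_1,1]\,[t_2,\bar t_1]\cdots[t_r,\bar t_1\cdots\bar t_{r-1}]\cdot\bar w .
\end{equation}
If $T\subsetneq S$, the vertices $[t,u]$ with $t\in T$ and $u\in\overline W_T$ commute pairwise. So $\widehat\theta(W_T)$ is finite.

\emph{Step 3: counting crossings.}
For $w\in N$ let $c(w)\in\FF_2^{\widehat S}$ be the image of $\widehat\theta(w)\in W_{\widehat L}$ in the abelianisation. The map $c$ is a homomorphism, equivariant for conjugation by $W\rtimes Q$. We claim that $c(g^d)\ne0$.

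Let $s=a_0$, and for $u\in W$ let $\lambda(u)$ be the coefficient of $e_d$ in $\rho(u)e_1$. Since $a_1\notin\st(s)$, the group $W_{\st(s)}$ fixes $e_1$. Since $\rho(N)\subseteq1+J_d$, multiplying $u$ on the left by an element of $N$ does not change $\lambda(u)$. Thus $\lambda(u)$ depends only on the vertex $[s,\bar u]$. Extend $\lambda$ by zero to the other vertices, and then linearly to $\FF_2^{\widehat S}$. For $w=t_1\cdots t_r\in N$, telescoping gives
\[ (\rho(w)-1)e_0=\sum_j\rho(t_1\cdots t_{j-1})x_{t_j}e_0=\sum_{j\,:\,t_j=s}\rho(t_1\cdots t_{j-1})e_1. \]
Comparing with \eqref{eq:walls}, we see that $\lambda(c(w))$ is the coefficient of $e_d$ in $(\rho(w)-1)e_0$. For $w=g^d$ this is $1$ by \eqref{eq:power}, which proves the claim.

\emph{Step 4: passing to one orbit.}
Choose $d>\mu|Q|(2|S|\mu^2+2)$. Let $Q'$ be the image of $\Gamma$ in $P$, so that $|Q'|\ge d>|Q|$. Let $S'\subseteq\widehat S$ be a $Q'$-orbit on which $c(g^d)$ is not identically zero, and let $L'$ be the induced subgraph on $S'$. Then
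\[ |S'|\ge \frac{d}{\mu|Q|}>2|S|\mu^2+2. \]
So any two vertices of $L'$ have a common neighbour in the complement graph, which is therefore connected.

Killing the generators outside $S'$ defines a homomorphism $W_{\widehat L}\rtimes Q'\to W_{L'}\rtimes Q'$. Let $\theta$ be its composite with $\widehat\theta|_\Gamma$, and let $\Gamma'=\theta(\Gamma)$. Property (a) follows from Step 2. Property (b) holds because the kernel of $\Gamma\to Q'$ is $\Gamma\cap N$.

The restrictions to $S'$ of the vectors $c(w)$ with $w\in\Gamma\cap N$ form a non-zero $\FF_2Q'$-submodule of $\FF_2^{S'}$. As $Q'$ is a $2$-group, this submodule contains a non-zero fixed vector. As $Q'$ is transitive on $S'$, that vector is $(1,\dots,1)$. So $\Gamma'$ contains an odd element of $W_{L'}$, and the new triple is admissible.

Finally, $g$ can be found by searching, and $\rho$ is given by $\ell\times\ell$ matrices over a polynomial ring over $\FF_2$. Every other choice is a finite computation.
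\end{proof}

\subsection{The limit}

\begin{Theorem}\label{thm:limit}
For each $m\ge2$ there is a finitely generated group $\Gamma$, with a recursive presentation computable from $m$, such that $\delta(\Gamma)\le2$ and $\Fcd\Gamma\ge m$.
\end{Theorem}

\begin{proof}
Let $L_0$ consist of isolated vertices $s_0,\dots,s_m$, and let $Q_0=1$ and $\Gamma_0=W_{L_0}$. This triple is admissible. Iterating Proposition \ref{prop:induct} gives triples $(\Gamma_i,L_i,Q_i)$ and epimorphisms $\Gamma_i\to\Gamma_{i+1}$. Let $\Gamma$ be the direct limit. A word is trivial in $\Gamma$ exactly when it is trivial in some $\Gamma_i$, so the relations of $\Gamma$ can be enumerated uniformly in $m$. By (b) there are epimorphisms $Q_{i+1}\to Q_i$ compatible with the maps from the $\Gamma_i$. Hence $\Gamma$ maps onto every $Q_i$, and $|Q_i|\to\infty$.

By (a), proper subsets of $\{s_0,\dots,s_m\}$ generate finite subgroups of $\Gamma$. A subgroup containing a conjugate of every $s_j$ maps onto the abelianisation of the $2$-group $Q_i$, and hence onto $Q_i$. As this holds for all $i$, such a subgroup is infinite. Proposition \ref{prop:lower} gives $\Fcd\Gamma\ge m$.

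For the upper bound put
\[ K_i=\ker(\Gamma_i\to Q_{i+2}),\qquad K_i'=\ker(\Gamma_{i+1}\to Q_{i+2}). \]
By (b), $K_i\le W_{L_i}$ and $K_i'$ is torsion-free. For any vertex $s$ of $L=L_i$ there is a splitting
\[ W_L=W_{S\setminus\{s\}}*_{W_{\lk(s)}}W_{\st(s)}, \]
and $K_i$ acts on its Bass--Serre tree. By (a) the vertex stabilisers in $K_i$ have finite image in $K_i'$, so they have trivial image. The quotient of $K_i$ by the subgroup generated by its vertex stabilisers is the fundamental group of the quotient graph. Therefore $K_i\to K_i'$ factors through a free group.

Let $A=\varinjlim\ZZ^{Q_i}$, the limit of the modules of functions $Q_i\to\ZZ$ under pullback. It is $\ZZ$-free, since each transition map is injective with free cokernel. Evaluation at the identity splits the inclusion of the constants $\ZZ\to A$ over $\ZZ$. Homology commutes with direct limits of groups and coefficients, so for any $\ZZ\Gamma$-module $V$,
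\[ \Tor_j^{\ZZ\Gamma}(A,V)=H_j(\Gamma;A\otimes V)=\varinjlim_i H_j(\Gamma_i;\ZZ^{Q_{i+2}}\otimes V). \]
The $i$th transition map in this system begins with
\[ H_j(\Gamma_i;\ZZ^{Q_{i+2}}\otimes V)\longrightarrow H_j(\Gamma_{i+1};\ZZ^{Q_{i+2}}\otimes V). \]
By Shapiro's Lemma this is the map $H_j(K_i;V)\to H_j(K_i';V)$, which is zero for $j\ge2$. Thus $A$ has flat dimension at most $1$.

The kernel of an epimorphism from a countable free module onto $A$ is therefore countable and flat. Countably presented flat modules have projective dimension at most $1$ \cite{Jen}, so $\pd_{\ZZ\Gamma}A\le2$. Theorem \ref{thm:char} gives $\Gcd\Gamma\le2$. Averaging over the $2$-groups $Q_i$ shows that $\ZZ[1/2]$ is a direct summand of the $\Gamma$-module $A\otimes\ZZ[1/2]$, so also $\cd_{\ZZ[1/2]}\Gamma\le2$.
\end{proof}

\section{Finiteness properties}\label{sec:fin}

The groups constructed in this section do not depend on which invariant $\delta$ denotes.

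\subsection{Finite presentation}

Sapir \cite{Sap} proved that every finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation.

\begin{Lemma}\label{lem:fp}
Every recursively presented group $\Lambda$, possibly on countably many generators, embeds in a finitely presented group $E$ with $\delta(E)\le\max\{\delta(\Lambda),2\}+2$.
\end{Lemma}

\begin{proof}
Put $d=\max\{\delta(\Lambda),2\}$. The Higman--Neumann--Neumann construction \cite{HNN} embeds $\Lambda$ in a finitely generated, recursively presented group $G$, which is an HNN extension of $\Lambda*(\ZZ*\ZZ)$ along free subgroups. By Lemma \ref{lem:delta}(2), $\delta(G)\le d$. Write $G=\langle Z\mid r_1,r_2,\dots\rangle$ with $Z$ finite and $i\mapsto r_i$ computable.

Let $F$ be free on a copy of $Z$ together with letters $a,b$, and put $b_i=r_ia^iba^{-i}\in F$. The $b_i$ freely generate a subgroup $B$, as one sees by killing $Z$. Let $F'$ be a second copy of $F$ and form the double $D=F*_BF'$. It is presented by the relations $b_i=b_i'$. This presentation is recursive, since $i$ can be read from the $i$th relation. It is aspherical, since its complex is homotopy equivalent to two roses joined along a third by $\pi_1$-injective maps. By Sapir's theorem $D\le P$ for some finitely presented group $P$ with $\cd P\le2$.

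Define $\pi\colon D\to G$ by sending the copy of $Z$ in $F$ to $Z$, and all other generators to $1$. This respects the relations. Let
\[ E=\big\langle P\times G,\ t\ \big|\ t(y,1)t^{-1}=(y,\pi(y))\text{ for }y\in D\big\rangle. \]
This is an HNN extension, so it contains $G$, and Lemma \ref{lem:delta} gives $\delta(E)\le\max\{d+2,3\}=d+2$.

Now take the relations of $P$, the relations making the generators of $P$ commute with $Z$, and the displayed relations for the generators $y$ of $D$. These are finite in number. They imply that $t$ conjugates $b_ib_i'^{-1}\in P$ to $b_ib_i'^{-1}\cdot r_i$, where $r_i$ is now a word in the generators of $G$. Since $b_ib_i'^{-1}=1$ in $P$, they imply $r_i=1$ for all $i$. Hence they present $E$.
\end{proof}

\subsection{From type $\F_j$ to type $\F_{j+1}$}

\begin{Prop}\label{prop:step}
Let $j\ge2$. Every group $G$ of type $\F_j$ embeds in a group $H$ of type $\F_{j+1}$ with $\delta(H)\le5\max\{\delta(G),1\}$.
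\end{Prop}

\begin{proof}
\emph{Step 1: a complex of groups.}
Take a grid with four rows and five columns. Call its twenty entries \emph{places}, and its rows and columns \emph{lines}. Let $\mathcal P$ be the poset consisting of a least element $0$, the places and the lines, where $a<B$ if the place $a$ lies on the line $B$. Its realisation $|\mathcal P|$ is the cone on the barycentric subdivision of the complete bipartite graph $K_{4,5}$. Put
\[ G_0=G,\qquad G_a=G\times G,\qquad G_B=G^B. \]
The map $G_0\to G_a$ is the diagonal. The map $G_a\to G_B$ sends $(g,h)$ to the tuple with $g$ in place $a$ and $h$ in all other places. These injections form a commutative diagram. Giving each simplex of $|\mathcal P|$ the group of its least element, we obtain a simple complex of groups.

Make each triangle $0<a<B$ a Euclidean triangle with angle $\pi/2$ at $a$ and angles $\pi/4$ at $0$ and $B$. We check that the links in the local developments have no embedded cycle of length less than $2\pi$.

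At $0$ the link is the subdivided $K_{4,5}$, which has girth $8$. At $a$ it is the complete bipartite graph on $G_a/G_0$ and the two lines through $a$, so its girth is at least $4$. At $B$ it is the bipartite graph of inclusions between cosets of $G_0$ and cosets of the $G_a$, $a\in B$, and we must show that its girth is at least $8$. A cycle of length $2r\le6$ would give distinct places $a_1,\dots,a_r\in B$ and elements $h_i\in G_{a_i}\setminus G_0$ with $h_1\cdots h_r\in G_0$. Since $|B|\ge4$, there is a place $b\in B$ different from all the $a_i$. The coordinates of $h_i$ at $a_1$ and $b$ differ for $i=1$ and agree for $i>1$. So they differ for the product, a contradiction.

By \cite[Theorem II.12.28]{BH}, the local groups embed in the colimit $K$ of the diagram, and $K$ acts on a $\mathrm{CAT}(0)$ complex $\mathcal D$ with strict fundamental domain $|\mathcal P|$ and these groups as stabilisers.

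Let $H$ be the HNN extension of $K$ with one stable letter for each place $a$, conjugating $G_0$ to $G\times1\le G_a$ by the evident isomorphism. Then $G\le H$. Put $d=\max\{\delta(G),1\}$. Stabilisers of vertices of $\mathcal D$ are isomorphic to $G$, $G^2$, $G^4$ or $G^5$, those of edges to $G$ or $G^2$, and those of triangles to $G$. Lemma \ref{lem:delta} gives
\[ \delta(K)\le\max\{5d,\,2d+1,\,d+2\}=5d,\qquad \delta(H)\le\max\{5d,\,d+1\}=5d. \]

\emph{Step 2: a finite complex with fundamental group $H$.}
Let $X$ be a finite pointed connected simplicial set with $\pi_1X=G$ and $(j-1)$-connected universal cover. The formulas of Step 1 define a strictly commutative diagram of pointed spaces
\[ X_0=X,\qquad X_a=X\times X,\qquad X_B=X^B. \]
Its homotopy colimit $Y$ is a finite complex. The base points span a contractible copy of $|\mathcal P|$ in $Y$, which we use as base point. By van Kampen's theorem $\pi_1Y=K$.

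The universal cover $\widetilde Y$ maps to $\mathcal D$, and the preimage of an open simplex is its product with the universal cover of the corresponding $X_p$. Consider the spectral sequence of the filtration by preimages of skeleta. Row $0$ of the first page is the chain complex of the contractible space $\mathcal D$, and rows $1,\dots,j-1$ vanish. Hence $\widetilde Y$ is $(j-1)$-connected, and $\pi_jY=H_j(\widetilde Y)$ is generated as a $\ZZ K$-module by the images of the groups $\pi_jX_p$. Every $X_p$ maps to some $X_B$, so the images of the $\pi_jX_B$ suffice.

For each place $a$, attach a cylinder $X\times[0,1]$ to $Y$, with one end identified with $X_0$ and the other with $X\times\{*\}\subseteq X_a$. The result is a finite complex $Y^+$ with fundamental group $H$. Its universal cover is a tree of copies of $\widetilde Y$ joined along copies of $\widetilde X$. By the Mayer--Vietoris sequence it is $(j-1)$-connected, and $\pi_jY^+$ is generated as a $\ZZ H$-module by the images of the groups $\pi_jX_B=(\pi_jX)^B$.

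\emph{Step 3: counting by rows and by columns.}
Fix $z\in\pi_jX$. Let $x\in\pi_jY^+$ be the image of $z\in\pi_jX_0$, and let $x_a$ be the image of $(z,0)\in\pi_jX_a$. For each line $B$ through $a$, the class $x_a$ is also the image of the element of $(\pi_jX)^B$ with $z$ in place $a$ and zero elsewhere. The map $X_0\to X_B$ is the diagonal, so
\[ x=\sum_{a\in B}x_a\qquad\text{for every line }B. \]
Summing over the four rows, and then over the five columns, gives
\[ 4x=\sum_{\text{all }a}x_a=5x. \]
Hence $x=0$. The cylinder attached at $a$ shows that $x_a$ is a translate of $x$ by an element of $H$, so $x_a=0$ as well.

As $z$ varies, the classes $x_a$ generate the images of all the $\pi_jX_B$. Therefore $\pi_jY^+=0$. So $Y^+$ is a finite complex with fundamental group $H$ and $j$-connected universal cover, and $H$ is of type $\F_{j+1}$.
\end{proof}

Applying Lemma \ref{lem:fp} once and Proposition \ref{prop:step} for $j=2,\dots,n-1$ proves the embedding theorem.

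\begin{Theorem}\label{thm:embed}
Let $\Lambda$ be a recursively presented group and let $d,n\ge2$. Then $\Lambda$ embeds in a group $G$ of type $\F_n$ such that $\Gcd\Lambda\le d$ implies $\Gcd G\le (d+2)5^{n-2}$. The same implication holds with $\cd_{\ZZ[1/2]}$ in place of $\Gcd$.
\end{Theorem}

\section{Groups of type $\F_n$}\label{sec:main}

\begin{Theorem}\label{thm:main}
For every $n\ge2$ there is a group $G$ of type $\F_n$ with
\[ \Gcd G\le 4\cdot 5^{n-2},\qquad \cd_{\ZZ[1/2]}G\le 4\cdot5^{n-2},\qquad \Fcd G=\infty. \]
\end{Theorem}

\begin{proof}
Let $\Lambda$ be the free product, over all $m\ge2$, of the groups given by Theorem \ref{thm:limit}. It is recursively presented, and $\delta(\Lambda)\le2$ by Lemma \ref{lem:delta}(2) applied to the Bass--Serre tree. Let $G\ge\Lambda$ be the group given by Theorem \ref{thm:embed} with $d=2$. It satisfies both upper bounds. For every $m$ it contains a subgroup of $\mathfrak F$-cohomological dimension at least $m$, so $\Fcd G=\infty$.
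\end{proof}

\begin{Remark}
In the proof of Theorem \ref{thm:limit} the elements $s_0,\dots,s_m$ are independent in the abelianisation of $Q_1$. Thus $\Lambda$ has finite subgroups of order at least $2^m$ for every $m$. A group of type $\FP_\infty$ with $\cd_\QQ<\infty$ has a bound on the orders of its finite subgroups \cite{Kro}. So $\Lambda$ lies in no such group, and Theorem \ref{thm:main} as stated is false for $n=\infty$.
\end{Remark}

We do not decide whether $\Gcd G=\Fcd G$ for all groups of type $\FP_\infty$, or for all torsion-free groups. Nor do we answer \cite[Question 5.1]{SJG}, which asks for a group with $\Gcd G<\infty$ and $\cd_\QQ G=\infty$. Theorem \ref{thm:embed} does show that a recursively presented example of that kind would yield one of type $\F_n$ for every $n$. Finally, we have no reason to think that the exponential bound in Theorem \ref{thm:main} is optimal.

\begin{Question}
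Is there, for every $n\ge2$, a group $G$ of type $\F_n$ with $\Gcd G=n+1$ and $\Fcd G=\infty$?
\end{Question}

\begin{thebibliography}{99}
\bibitem{ABJLMS} G. Arzhantseva, M. R. Bridson, T. Januszkiewicz, I. J. Leary, A. Minasyan and J. \'Swi\k{a}tkowski, \emph{Infinite groups with fixed point properties}, Geom. Topol. 13 (2009), 1229--1263.
\bibitem{BDT} A. Bahlekeh, F. Dembegioti and O. Talelli, \emph{Gorenstein dimension and proper actions}, Bull. Lond. Math. Soc. 41 (2009), 859--871.
\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980), 1--47.
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Groups of positive weighted deficiency and their applications}, J. Reine Angew. Math. 677 (2013), 71--134.
\bibitem{Gan} G. Gandini, \emph{Cohomological invariants and the classifying space for proper actions}, Groups Geom. Dyn. 6 (2012), 659--675.
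\bibitem{Gol} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 273--276.
\bibitem{Gre} R. J. Greechie, \emph{Orthomodular lattices admitting no states}, J. Combin. Theory Ser. A 10 (1971), 119--132.
\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.
\bibitem{Hig} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. Ser. A 262 (1961), 455--475.
\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 24 (1949), 247--254.
\bibitem{Holm} H. Holm, \emph{Gorenstein homological dimensions}, J. Pure Appl. Algebra 189 (2004), 167--193.
\bibitem{Fac} \emph{Improving finiteness properties via factorisation}, preprint, arXiv:2612.12198.
\bibitem{Jen} C. U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. 18 (1966), 97--105.
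\bibitem{Kro} P. H. Kropholler, \emph{On groups of type $(\FP)_\infty$}, J. Pure Appl. Algebra 90 (1993), 55--67.
\bibitem{KM} P. H. Kropholler and G. Mislin, \emph{Groups acting on finite dimensional spaces with finite stabilizers}, Comment. Math. Helv. 73 (1998), 122--136.
\bibitem{Lea} I. J. Leary, \emph{Subgroups of almost finitely presented groups}, Math. Ann. 372 (2018), 1383--1391.
\bibitem{Nuc1} B. E. A. Nucinkis, \emph{Cohomology relative to a $G$-set and finiteness conditions}, Topology Appl. 92 (1999), 153--171.
\bibitem{Nuc2} B. E. A. Nucinkis, \emph{Is there an easy algebraic characterisation of universal proper $G$-spaces?}, Manuscripta Math. 102 (2000), 335--345.
\bibitem{OAI} OpenAI, preprint on embedding finitely presented groups in groups of type $\F_\infty$, 2026 (cited from memory; no result of it is used here).
\bibitem{Osa} D. Osajda, \emph{A construction of hyperbolic Coxeter groups}, Comment. Math. Helv. 88 (2013), 353--367.
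\bibitem{Sap} M. Sapir, \emph{A Higman embedding preserving asphericity}, J. Amer. Math. Soc. 27 (2014), 1--42.
\bibitem{SZ} W. Slofstra and L. Zhang, \emph{Operator solutions of linear systems and small cancellation}, preprint, 2024.
\bibitem{SJG} S. St.~John-Green, \emph{On the Gorenstein and $\mathfrak F$-cohomological dimensions}, arXiv:1311.6156.
\end{thebibliography}

\end{document}
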